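\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newcommand{\LK}{\mathrm{LK}}
\newcommand{\oneLK}{\text{\rm 1-}\mathrm{LK}}
\newcommand{\LDT}{\mathrm{LDT}}
\newcommand{\LNDT}{\mathrm{LNDT}}
\newcommand{\eLDT}{\mathrm{eLDT}}
\newcommand{\eLNDT}{\mathrm{eLNDT}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\Tree}[1]{\text{\rm Tree-}#1}
\newcommand{\Cls}{\mathrm{Cls}}
\newcommand{\Tms}{\mathrm{Tms}}
\newcommand{\Conj}{\mathrm{Conj}}
\newcommand{\Disj}{\mathrm{Disj}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\seq}{\longrightarrow}
\newcommand{\liff}{\leftrightarrow}
\newcommand{\nq}[2]{\langle #1\neq #2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
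\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The strength of tree-like proofs over decision trees and branching programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sequent calculi eLDT and eLNDT of Buss, Das and Knop reason with
deterministic and nondeterministic branching programs. They are intended as
propositional systems for L and NL. The strength of their tree-like versions
was left open.

The main result of this paper is that tree-like eLNDT is polynomially
equivalent to dag-like eLDT. Thus, for these systems, nondeterminism in the
lines is worth exactly as much as the reuse of lines. We also show that
tree-like eLDT polynomially simulates Frege systems, which was known only for
dag-like eLDT. Finally, we prove an optimal $n^{\Omega(\log n)}$ separation
between tree-like proofs over decision trees and tree-like depth-one LK,
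answering a question of the same authors.
\end{abstract}

\section{Introduction}

Many propositional proof systems are described by the complexity class in which
their lines can be evaluated. Frege systems correspond in this way to
$\mathrm{NC}^1$, and extended Frege systems to polynomial time. For both, the
restriction to tree-like proofs costs only a polynomial factor. For
constant-depth Frege systems it costs one level of depth~\cite{Kra94,BB05}.

Buss, Das and Knop~\cite{BDK} introduced systems for the classes L and NL, which
lie between $\mathrm{NC}^1$ and polynomial time. Their calculi $\LDT$ and
$\LNDT$ use deterministic and nondeterministic decision trees as formulas.
Extension variables turn the trees into branching programs, giving $\eLDT$ and
$\eLNDT$. They proved that $\eLDT$ polynomially simulates the sequent calculus
$\LK$, which is equivalent to Frege, and that $\LK$ quasipolynomially simulates
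$\eLNDT$. They closed with two questions about tree-like proofs. Question~7.1
of~\cite{BDK} asks whether their quasipolynomial simulation of $\Tree\LDT$ by
tree-like depth-one $\LK$ can be made polynomial. Question~7.2 asks whether
$\Tree\eLDT$ and $\Tree\eLNDT$ polynomially simulate their dag-like versions.

The difficulty in the second question is that Boolean operations on branching
programs make copies of them. The natural proof that two copies agree is an
induction over the nodes of the program, and it is dag-like. This is why the
simulation of $\LK$ in~\cite{BDK} gives dag-like proofs. The closest later work
is by Das and Delkos, who studied positive branching programs~\cite{DD25} and
characterized $\eLDT$ and $\eLNDT$ by Prover-Adversary games~\cite{DD26}.
Strategies in those games are trees. However, the queries are Boolean
combinations of programs, and simulation between programs is built into the
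winning condition, so the games do not supply tree-like proofs. We know of no
earlier polynomial simulation of $\LK$ by either tree-like system.

We prove three results, shown in Figure~\ref{fig}.
\begin{enumerate}
\item $\Tree\eLNDT$ and $\eLDT$ are polynomially equivalent
(Theorem~\ref{thm:main}). So the nondeterministic half of Question~7.2 has a
positive answer exactly when the system for L polynomially simulates the system
for NL.
\item $\Tree\eLDT$ polynomially simulates $\LK$ (Theorem~\ref{thm:LK}). This
strengthens \cite[Theorem~6.1]{BDK}. It follows that $\Tree\eLDT$
quasipolynomially simulates $\eLNDT$.
\item $\Tree\oneLK$ needs size $n^{\Omega(\log n)}$ to simulate $\Tree\LDT$
proofs of size~$n$ (Theorem~\ref{thm:sep}). This answers Question~7.1 and matches
the upper bound of \cite[Theorem~3.10]{BDK}.
\end{enumerate}
We do not decide whether $\Tree\eLDT$ polynomially simulates $\eLDT$.

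\begin{figure}[t]
\centering
\begin{tikzpicture}[>=latex,thick]
\node (a) [draw] at (0,0) {$\LK$};
\node (b) [draw] at (0,1.3) {$\Tree\eLDT$};
\node (c) [draw] at (0,2.6)
 {$\eLDT\underset{\text{\tiny Thm~\ref{thm:main}}}{\longleftrightarrow}\Tree\eLNDT$};
\node (d) [draw] at (0,3.9) {$\eLNDT$};
\draw[->] (b) to node[right]{\tiny Thm~\ref{thm:LK}} (a);
\draw[->] (c) to (b);
\draw[->] (d) to (c);
\node (e) [draw] at (-5,1.1) {$\Tree\oneLK$};
\node (f) [draw] at (-5,2.8) {$\Tree\LDT$};
\draw[->] (f) to[out=-60,in=60] (e);
\draw[->,dashed] (e) to[out=120,in=-120] node[left]{\tiny Thm~\ref{thm:sep}} (f);
\end{tikzpicture}
\caption{Solid arrows are polynomial simulations. The dashed arrow is a
simulation whose optimal cost is $n^{\Theta(\log n)}$. Unlabelled arrows are
immediate or are from~\cite{BDK}.}
\label{fig}
\end{figure}

The first result is an analogue of the equivalence of $\Tree\LNDT$ and $\LDT$
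in \cite[Theorem~4.7]{BDK}, but the proof given there does not extend. A tree-like
proof can reuse a sequent by naming it with a single formula. Since extension
variables have no negations, this works directly only for sequents with empty
antecedent. We obtain usable negations from \emph{reversible} programs. For
these, ``the program is in at most one state'' has empty antecedent, and ``the
program is in at least one state'' has a short tree-like proof. We then verify,
inside the proof system, a reversible evaluation of arbitrary branching programs.
For the converse simulation, a deterministic backtracking search through the
tree-like proof takes the place of evaluating its nondeterministic formulas.

Several ingredients are borrowed. Naming lines by formulas to make a proof
tree-like is due to Kraj\'\i\v{c}ek~\cite{Kra94}. Reversible evaluation by touring
a tree comes from Cook and McKenzie~\cite{CM87} and Lange, McKenzie and
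Tapp~\cite{LMT00}, and uncomputation from Bennett~\cite{Ben73}. Substitutes for
negation, obtained by counting, were used by Atserias, Galesi and
Pudl\'ak~\cite{AGP02} and in~\cite{DD25,DD26}. The lower bound in the third result
is an application of Ben-Sasson and Wigderson~\cite{BW01}.

Section~\ref{sec:defs} recalls the systems. Section~\ref{sec:sep} proves the
separation, Section~\ref{sec:LK} the simulation of $\LK$, and
Section~\ref{sec:main} the main equivalence.

\section{Formulas and tree-like proofs}\label{sec:defs}

The definitions in this section follow~\cite{BDK}.

\begin{definition}
The \emph{eNDT formulas} are generated from literals and extension variables by
the operations $(ApB)$ and $(A\lor B)$. Here $p$ must be a literal; it cannot be
an extension variable. The value of $ApB$ is that of $A$ when $p$ is false and
that of $B$ when $p$ is true. An \emph{eDT formula} is an eNDT formula
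without~$\lor$. A \emph{$\DT$ formula} is an eDT formula without extension
variables, and a \emph{$\DT$ sequent} is a sequent of $\DT$ formulas.
\end{definition}

For a $\DT$ formula $A$, negating every leaf gives its negation $\overline A$. We
put $A^1=A$ and $A^0=\overline A$. The constants $0$ and $1$ abbreviate
$pp\overline p$ and $\overline ppp$ for a fixed literal~$p$.

\begin{definition}
An $\eLNDT$ proof comes with a list of extension axioms $e_i\liff E_i$, where
$E_i$ mentions only extension variables $e_j$ with $j<i$. Its initial sequents are
\[
p\seq p,\qquad p,\overline p\seq,\qquad \seq p,\overline p,\qquad
e_i\seq E_i,\qquad E_i\seq e_i .
\]
Its rules are weakening, contraction, cut, the usual left and right rules
for~$\lor$, and the decision rules
\[
\frac{A,\Gamma\seq\Delta,p\qquad p,B,\Gamma\seq\Delta}{ApB,\Gamma\seq\Delta}
\qquad
\frac{\Gamma\seq\Delta,A,p\qquad p,\Gamma\seq\Delta,B}{\Gamma\seq\Delta,ApB}.
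\]
The systems $\eLDT$ and $\LDT$ are the restrictions to eDT and $\DT$ formulas.
The prefix ``Tree-'' restricts a system to tree-like proofs, in which an initial
sequent may occur many times. Size is the number of symbols.
\end{definition}

These systems are compared with each other on $\DT$ sequents. We call a proof
\emph{short} if it can be constructed in time polynomial in the data at hand, and
we leave weakenings and contractions implicit.

The system $\LK$ uses formulas built from literals by $\land$ and $\lor$. In
$\oneLK$ every formula is a clause or a term. To compare the two languages, let
$\Cls(p)=\Tms(p)=\{p\}$ and
\begin{align*}
\Cls(ApB)&=\{p\lor D:D\in\Cls(A)\}\cup\{\overline p\lor D:D\in\Cls(B)\},\\
\Tms(ApB)&=\{\overline p\land D:D\in\Tms(A)\}\cup\{p\land D:D\in\Tms(B)\}.
\end{align*}
The \emph{Boolean translation} of a $\DT$ sequent replaces each $A$ on the left by
$\Cls(A)$ and each $B$ on the right by $\Tms(B)$. Conversely, take a sequent with
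clauses $\bigvee\vec a$ on the left and terms $\bigwedge\vec b$ on the right. Its
\emph{$\DT$-translation} replaces them by equivalent linear-size $\DT$ formulas
$\Disj(\vec a)$ and $\Conj(\vec b)$. Simulations between the two languages are
understood through these translations \cite[Definition~3.8]{BDK}.

The \emph{defining sequents} of a formula $C$ are as follows.
\[
\begin{array}{l@{\qquad}l}
C=ApB: & C\seq A,p\qquad C,p\seq B\qquad A\seq C,p\qquad B,p\seq C\\
C=A\lor B: & C\seq A,B\qquad A\seq C\qquad B\seq C\\
C=e_i: & C\seq E_i\qquad E_i\seq C
\end{array}
\]

\begin{proposition}\label{prop:basic}
The following have short tree-like proofs, which use $\lor$ or extension variables
only if the sequent does.
\begin{enumerate}
\item[(a)] The sequents $A\seq A$ and all defining sequents.
\item[(b)] Every valid sequent consisting of literals and at most three other
$\DT$ formulas.
\end{enumerate}
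\end{proposition}

\begin{proof}
For (a), obtain $e_i\seq e_i$ by cutting its two axioms. For a compound formula,
$A\seq A$ follows from one copy of the identity sequent of each immediate
subformula. A defining sequent needs at most one more logical inference.

For (b), apply the decision rules backwards until only literals remain. The rules
are invertible, so every leaf is valid and is thus a weakening of an initial
sequent. The number of leaves is at most the product of the sizes of the three
formulas.
\end{proof}

The only assertion about $e_i\seq e_i$ needed for $\eLDT$ is the evident one: its
proof is free of $\lor$ when $E_i$ is. We often use the following consequence of
(a). If a sequent follows propositionally from some others, with a bounded number
of formulas treated as atoms, then it has a tree-like derivation from them with a
bounded number of cuts.

Call a sequent \emph{one-sided} if its antecedent is empty. The next lemma is
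Kraj\'\i\v{c}ek's device~\cite{Kra94}. It says that one-sided sequents may be reused.

\begin{lemma}\label{lem:reuse}
Let $S_1,\dots,S_m$ be sequents, all but the last one-sided. Suppose each $S_j$
has a tree-like derivation $\pi_j$, over a common list of extension axioms, in
which $S_1,\dots,S_{j-1}$ may be used any number of times as initial sequents.
Then $S_m$ has a $\Tree\eLNDT$ proof constructible in time polynomial in
$\sum_j|\pi_j|$. If only eDT formulas occur, and each $S_j$ with $j<m$ consists of
one formula, then it is a $\Tree\eLDT$ proof.
\end{lemma}

\begin{proof}
For $j<m$, write $S_j$ as $\seq\Lambda_j$ and let $D_j=\bigvee\Lambda_j$. Add
$D_1,\dots,D_{j-1}$ to every antecedent of~$\pi_j$. Each use of $S_i$ becomes a
weakening of $D_i\seq\Lambda_i$, which has a short tree-like proof. We obtain
tree-like proofs of $D_1,\dots,D_{j-1}\seq D_j$ for $j<m$, and of $S_m$ with
$D_1,\dots,D_{m-1}$ added on the left. Cut out $D_{m-1},\dots,D_1$ in this order.
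Each of the $m$ proofs is used once.
\end{proof}

\section{Comparing $\Tree\LDT$ and $\Tree\oneLK$}\label{sec:sep}

\begin{theorem}\label{thm:sep}
For $m$ a power of two there are $\DT$ sequents $S_m$ with $\Tree\LDT$ proofs of
size $n=2^{\Theta(m)}$ whose Boolean translations require $\Tree\oneLK$ proofs of
size $2^{\Omega(m^2)}=n^{\Omega(\log n)}$.
\end{theorem}

Define $\Par(z)=z$ and
$\Par(z,\vec y)=\Par(\vec y)\,z\,\overline{\Par(\vec y)}$. This is the complete
decision tree for parity. Take an $m\times m$ matrix of variables, and let $R_i$
and $C_j$ be the formulas $\Par$ of its rows and columns. The sequent $S_m$ is
\[
R_1,\overline{R_2},\dots,\overline{R_m},\overline{C_1},\dots,\overline{C_m}\seq .
\]
Its Boolean translation is $\tau_m\seq$, where $\tau_m$ is Tseitin's set of
clauses~\cite{Tse68} for the graph $K_{m,m}$ with one odd vertex. It has $m^2$
variables and width~$m$.

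The lower bound uses the known simulation of $\Tree\oneLK$ by
resolution~\cite{Kra94,BB05}. We include a proof for the present syntax.

\begin{lemma}\label{lem:res}
If $\tau$ is a set of clauses and $\tau\seq$ has a $\Tree\oneLK$ proof with $s$
initial sequents, then $\tau$ has a resolution refutation with at most $s$
resolution inferences.
\end{lemma}

\begin{proof}
We allow weakening and axioms $x\lor\overline x$, since they can be removed from
a refutation at no cost. Associate a set of clauses with each sequent, expressing
that it is false. A clause on the left contributes itself, and a term on the left
contributes its literals. A formula on the right contributes what its De~Morgan
negation would contribute on the left. We refute these sets by induction on the
proof.

An initial sequent needs one resolution. The structural rules, $\land$-left and
$\lor$-right preserve or enlarge the set. For a cut, the premises have sets
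$K\cup\{\overline p:p\in C\}$ and $K\cup\{C\}$ for some clause~$C$. Adding $C$ to
each line of the first refutation gives a derivation of $C$ from $K$, and we
continue with the second refutation. For $\lor$-left and $\land$-right, the
premises have sets $K\cup\{C\}$ and $K\cup\{D\}$, and the conclusion has
$K\cup\{C\lor D\}$. Add $D$ to each line of the first refutation and continue with
the second. In both cases the numbers of resolutions add.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
For the upper bound, build the proof upwards from $S_m$. Regard a cut on $A$ as a
query, with answer $1$ when $A$ is put on the left and $0$ when it is put on the
right. Call a square submatrix \emph{unbalanced} if the parities of all its rows
and columns have been queried and the answers have odd sum.

First query all $R_i$ and $C_j$. If an answer conflicts with $S_m$, close the
branch by Proposition~\ref{prop:basic}(b). Otherwise the whole matrix is
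unbalanced. Given an unbalanced $k\times k$ submatrix with $k\ge2$, query the row
and column parities of its four quadrants. This takes $4k$ queries. If the answer
for some row or column is not the sum modulo~2 of the answers for its two halves,
close the branch by Proposition~\ref{prop:basic}(b). Otherwise some quadrant is
unbalanced, and we continue with it. When $k=1$, one variable has received both
answers, and the branch closes with an initial sequent.

Each branch has at most $10m$ queries, and each formula has size $2^{O(m)}$. Hence
the proof has size $2^{O(m)}$. It has size at least $2^m$ because $S_m$ does.

For the lower bound we use two theorems of~\cite{BW01}. First, a resolution
refutation of an odd Tseitin formula on a connected graph has width at least the
minimum number of edges leaving a set that contains between one third and two
thirds of the vertices. Second, if a set of clauses of width $k$ in $v$ variables
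needs refutation width $w$, then it needs $\exp(\Omega((w-k)^2/v))$ lines.

In $K_{m,m}$, a set with $a$ rows and $b$ columns is left by $m(a+b)-2ab$ edges.
This is at least $m(a+b)-(a+b)^2/2$, and so at least $4m^2/9$ when
$2m/3\le a+b\le4m/3$. Thus $\tau_m$ needs $2^{\Omega(m^2)}$ lines, and
Lemma~\ref{lem:res} finishes the proof.
\end{proof}

\section{$\Tree\eLDT$ polynomially simulates $\LK$}\label{sec:LK}

\begin{theorem}\label{thm:LK}
$\Tree\eLDT$ polynomially simulates $\LK$.
\end{theorem}

We use the usual branching program for a Boolean formula, as in~\cite{BDK}. The
new point is to compare copies of this program by induction on the formula,
instead of on the nodes of the program.

Allow $\lnot$ in Boolean formulas for the moment. For a Boolean formula $A$, and
for $f,t$ constants or extension variables, we introduce an extension variable
$\langle A,f,t\rangle$ with the axiom
\begin{align*}
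\langle p,f,t\rangle&\liff f\,p\,t, &
\langle A\land B,f,t\rangle&\liff\langle A,f,\langle B,f,t\rangle\rangle,\\
\langle\lnot A,f,t\rangle&\liff\langle A,t,f\rangle, &
\langle A\lor B,f,t\rangle&\liff\langle A,\langle B,f,t\rangle,t\rangle .
\end{align*}
Only the variables that are needed are introduced, and they receive numerical
names. To order the axioms, give constants rank $0$, and give $\langle A,f,t\rangle$
the number of nodes of $A$ plus the larger of the ranks of $f$ and~$t$. Each
variable is then defined from variables of smaller rank. Put
$[A]=\langle A,0,1\rangle$.

\begin{lemma}\label{lem:select}
Let $A$ have height $d$, and let $g=\langle A,f,t\rangle$. The sequents
\[
g\seq f,[A]\qquad g,[A]\seq t\qquad f\seq g,[A]\qquad t,[A]\seq g
\]
have $\Tree\eLDT$ proofs with $2^{O(d)}$ symbols and extension axioms, counting
each variable as one symbol.
\end{lemma}

\begin{proof}
The sequents say that $g$ equals $t$ if $[A]$ holds and equals $f$ otherwise. For
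a literal this follows from the defining sequents.

For $A\land B$, let $h=\langle B,f,t\rangle$. Apply the induction hypothesis to
$(A,f,h)$, $(B,f,t)$ and $(A,0,[B])$. Together with the extension axioms, this
gives three statements:
\begin{itemize}
\item $g$ equals $h$ if $[A]$ holds, and $f$ otherwise;
\item $h$ equals $t$ if $[B]$ holds, and $f$ otherwise;
\item $[A\land B]$ equals $[B]$ if $[A]$ holds, and $0$ otherwise.
\end{itemize}
The required sequents follow propositionally, with a bounded number of atoms. For
$A\lor B$, use $(A,h,t)$, $(B,f,t)$ and $(A,[B],1)$. For $\lnot A$, use $(A,t,f)$
and $(A,1,0)$. Each step uses a bounded number of copies of proofs for smaller
height, which gives the bound.
\end{proof}

Applying the lemma to $(A,0,[B])$, $(A,[B],1)$ and $(A,1,0)$ gives the
\emph{truth conditions}. These are the sequents expressing $[A\land B]$,
$[A\lor B]$ and $[\lnot A]$ in terms of $[A]$ and $[B]$, together with
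$[p]\liff p$. For logarithmic height they have short tree-like proofs.

\begin{proof}[Proof of Theorem~\ref{thm:LK}]
Take an $\LK$ proof of size $n$ with clauses on the left and terms on the right
of its endsequent. Rebracket these as balanced formulas. By the depth reduction
of~\cite{Rec76,Bus91}, also used in \cite[Theorem~6.1]{BDK}, we can convert the
proof in polynomial time to one in which all formulas have height $O(\log n)$.

For its $j$th line $\Gamma_j\seq\Delta_j$, let $L_j$ be a balanced disjunction of
the members of $\Delta_j$ and the negations of the members of~$\Gamma_j$. Then
$L_j$ has height $O(\log n)$. By cuts with truth conditions, each of $\seq[L_j]$
and $[\Gamma_j]\seq[\Delta_j]$ has a short tree-like derivation from one copy of
the other. The truth conditions also simulate each initial sequent and inference
of $\LK$ on bracketed sequents. Hence $\seq[L_j]$ has a short tree-like derivation
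from at most two earlier sequents of this form. Lemma~\ref{lem:reuse} now gives a
short $\Tree\eLDT$ proof of the bracketed endsequent.

Finally, $\Disj(\vec a)\seq\vec a$ has a short tree-like proof by
Proposition~\ref{prop:basic}(b). So does each $a_i\seq[\bigvee\vec a]$, by the
truth conditions. This gives $\Disj(\vec a)\seq[\bigvee\vec a]$, and dually we get
$[\bigwedge\vec b]\seq\Conj(\vec b)$. Cutting with these gives the
$\DT$-translation.
\end{proof}

\begin{corollary}\label{cor:qp}
$\Tree\eLDT$ quasipolynomially simulates $\eLNDT$.
\end{corollary}

\begin{proof}
By \cite[Theorem~6.2]{BDK}, an $\eLNDT$ proof of a $\DT$ sequent $\Gamma\seq\Delta$
yields, in quasipolynomial time, an $\LK$ proof of its Boolean translation. Apply
Theorem~\ref{thm:LK}. Then cut with $A\seq\Disj(\vec a)$ for $A\in\Gamma$ and
$\bigvee\vec a\in\Cls(A)$, and with $\Conj(\vec b)\seq B$ for $B\in\Delta$ and
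$\bigwedge\vec b\in\Tms(B)$. These have short tree-like proofs by
Proposition~\ref{prop:basic}(b).
\end{proof}

\section{$\eLDT$ and tree-like $\eLNDT$ are equivalent}\label{sec:main}

\begin{theorem}\label{thm:main}
$\Tree\eLNDT$ and $\eLDT$ are polynomially equivalent over $\DT$ sequents.
\end{theorem}

Sections~\ref{sec:reg}--\ref{sec:forward} simulate $\eLDT$ by $\Tree\eLNDT$.
Section~\ref{sec:back} proves the converse and can be read independently.

\subsection{Reversible programs and local reasoning}\label{sec:reg}

\begin{definition}
A \emph{reversible program} over a finite set $W$ consists of a start value
$s\in W$ and instructions $(\pi_i^0,p_i,\pi_i^1)$ for $1\le i\le m$. Here $p_i$ is
a literal, and $\pi_i^0,\pi_i^1$ are permutations of $W$, given by tables. The
program has \emph{registers} $X_0,\dots,X_m$ with range~$W$. Their intended values
are $X_0=s$ and $X_i=\pi_i^b(X_{i-1})$, where $b$ is the value of~$p_i$.

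For $w\in W$ there is an extension variable $\nq{X_i}{w}$. The axioms are
$\nq{X_0}{s}\liff0$, and $\nq{X_0}{w}\liff1$ for $w\ne s$, and
\[
\nq{X_i}{w}\ \liff\ \nq{X_{i-1}}{(\pi_i^0)^{-1}(w)}\ p_i\
\nq{X_{i-1}}{(\pi_i^1)^{-1}(w)} .
\]
A $\DT$ formula $A$, and in particular a literal, also counts as a register. Its
range is $\{0,1\}$, with $\nq A0=A$ and $\nq A1=\overline A$.
\end{definition}

\begin{lemma}\label{lem:exist}
For each register $X$ with range $W$, the sequent $\{\nq Xw\}_{w\in W}\seq$ has a
short tree-like proof.
\end{lemma}

\begin{proof}
For $\DT$ formulas use Proposition~\ref{prop:basic}(b). For $X_0$ use
$\nq{X_0}s\seq0$. For $i>0$ and each $u\in W$, a cut on $p_i$ gives
\[
\nq{X_i}{\pi_i^0(u)},\ \nq{X_i}{\pi_i^1(u)}\seq\nq{X_{i-1}}u .
\]
Cut these $|W|$ sequents, one after another, against a single copy of the sequent
for $X_{i-1}$. The size grows additively with~$i$.
\end{proof}

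A \emph{state} is a finite set of equations $X=w$. Its \emph{exclusion} is the
one-sided sequent listing the corresponding formulas $\nq Xw$. We shall construct
a sequence of exclusions to which Lemma~\ref{lem:reuse} applies. To \emph{exclude}
a state is to append its exclusion to this sequence, with a short tree-like
derivation from the earlier ones.

\begin{lemma}\label{lem:start}
The following states can be excluded.
\begin{enumerate}
\item[(a)] Any unsatisfiable set of at most three equations on $\DT$ formulas.
\item[(b)] $\{X_0=w\}$ for $w\ne s$.
\item[(c)] $\{X_i=w,\ X_i=w'\}$ for $w\ne w'$.
\item[(d)] $\{X_{i-1}=w,\ p_i=b,\ X_i=w'\}$ for $w'\ne\pi_i^b(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Proposition~\ref{prop:basic}(b), and (b) follows from the axioms. For
(c), use induction on $i$, starting from (b). Cut on $p_i$. In either case the two
formulas are equivalent to $\nq{X_{i-1}}u$ and $\nq{X_{i-1}}{u'}$ with $u\ne u'$,
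and the exclusion of this pair is available. For (d), when $p_i$ has value $b$ the
formula $\nq{X_i}{w'}$ is equivalent to $\nq{X_{i-1}}u$ for some $u\ne w$. So (c)
applies.
\end{proof}

\begin{lemma}\label{lem:local}
Fix a constant $r$, and let $\eta$ be a state. Suppose there is a decision tree of
depth at most $r$, querying registers, such that $\eta$ together with the answers
on any branch contains an excluded state. Then $\eta$ can be excluded.
\end{lemma}

\begin{proof}
At a leaf, weaken the available exclusion. At a node with accumulated state
$\eta'$ that queries $X$, we have the exclusions of $\eta'\cup\{X=w\}$ for all~$w$.
Cutting them against Lemma~\ref{lem:exist} gives the exclusion of~$\eta'$. The
decision tree has polynomially many nodes because $r$ is constant.
\end{proof}

An assertion about a bounded number of registers is \emph{established} once every
assignment of values to those registers that violates it has been excluded.
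Lemma~\ref{lem:start} establishes the intended equations of each program. By
Lemma~\ref{lem:local}, we can establish any assertion that follows from established
ones after a bounded number of further registers have been inspected, possibly
adaptively. We call this a \emph{local step}.

The name of a register may depend on the value of another register. For example,
if $E(w)$ is a register for each $w$, then ``$E(X)=z$'' stands for the family of
assertions ``if $X=w$ then $E(w)=z$''. Each induction below consists of
polynomially many local steps, with an absolute bound on~$r$.

\begin{lemma}\label{lem:readout}
Let $X_m$ be a register of a reversible program over $W$ with start value $s$, and
let $\chi:W\to\{0,1\}$. There is a register $Y$, in a reversible program of length
$2m+1$ over $W\times\{0,1\}$, for which $Y=(s,\chi(X_m))$ can be established.
\end{lemma}

\begin{proof}
Start at $(s,0)$ and apply the first $m$ instructions to the first coordinate.
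Next apply $(w,c)\mapsto(w,c\oplus\chi(w))$. Then apply the inverses of the $m$
instructions in reverse order. Call the registers $Y_0,\dots,Y_{2m+1}$. Local steps
establish $Y_i=(X_i,0)$ for $i=0,\dots,m$, and then
$Y_{2m+1-i}=(X_i,\chi(X_m))$ for $i=m,\dots,0$. Take $Y=Y_{2m+1}$.
\end{proof}

\subsection{Evaluating a branching program reversibly}\label{sec:eval}

Consider a branching program with vertices $0,\dots,N$, where $0$ and $1$ are the
sinks. Each vertex $k\ge2$ has a literal $p_k$ and two successors $k_0,k_1<k$.
Write $f(k)$ for $k_b$, where $b$ is the value of the register~$p_k$. Thus an
assertion that mentions $f(k)$ is in part an assertion about~$p_k$.

\begin{proposition}\label{prop:eval}
There are registers $Y_0,\dots,Y_N$ for which the following can be established in
polynomial time. The value of $Y_k$ is $(k,0)$ or $(k,1)$. Writing $\val(k)$ for
its second coordinate, $\val(0)=0$, $\val(1)=1$, and $\val(k)=\val(f(k))$ for
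$k\ge2$.
\end{proposition}

The idea is to put each sink on a long cycle, and then to insert each vertex $k$
just before $f(k)$ in its cycle. After $N$ steps along its cycle, every vertex has
reached the part that belongs to its sink.

\begin{proof}
Let
\[
W=\{2,\dots,N\}\cup\bigl(\{0,1\}\times\{0,\dots,N+1\}\bigr),
\]
and identify the sink $c$ with $(c,0)$. Let $\rho$ fix $2,\dots,N$ and send $(c,j)$
to $(c,j+1)$, with the second coordinate taken modulo $N+2$. For $k\ge2$, let
$\tau_k$ be the transposition of $k$ and $f(k)$. It is a single instruction
controlled by~$p_k$.

For $1\le k\le N$ and $w\in W$, take the program that starts at $w$ and runs the
list of $k$ instructions $\rho,\tau_2,\dots,\tau_k$ a total of $N+1$ times. Denote
its registers by $X^{k,w}_t$, and put
\[
S_k(w)=X^{k,w}_k,\qquad E_k(w)=X^{k,w}_{kN}.
\]
These are the positions after one round and after $N$ rounds.

\smallskip\noindent\emph{One round.}
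For $k\ge2$, induction on $t\le k-1$ establishes $X^{k,w}_t=X^{k-1,w}_t$. Hence
\begin{equation}\label{eq:round}
S_1(w)=\rho(w),\qquad S_k(w)=\tau_k(S_{k-1}(w)).
\end{equation}
From this, induction on $k$ establishes the following.
\begin{enumerate}
\item[(i)] $S_k(w)\ne S_k(w')$ for $w\ne w'$.
\item[(ii)] $S_k((c,j))=(c,j+1)$ for $j\le N$.
\item[(iii)] $S_k(v)=v$ for vertices $v>k$, and $S_k(v)\in\{0,\dots,k\}$ for
$2\le v\le k$.
\end{enumerate}
In particular, $S_k(k)=f(k)$ for $k\ge2$.

\smallskip\noindent\emph{Many rounds.}
Let $i$ be a multiple of $k$. Instructions $i+t$ and $t$ are the same. So induction
on $t$ establishes, for $i+t\le k(N+1)$,
\begin{equation}\label{eq:shift}
\text{if } X^{k,w}_i=z\text{ then }X^{k,w}_{i+t}=X^{k,z}_t .
\end{equation}
With (ii), this gives $X^{k,c}_{jk}=(c,j)$ for each sink $c$, by induction on
$j\le N$. Thus $E_k(c)=(c,N)$. Taking $(i,t)$ to be $(k,kN)$ and then $(kN,k)$ in
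\eqref{eq:shift} gives $E_k(S_k(w))=S_k(E_k(w))$. By (i) and (ii), for
$0\le j\le N$,
\begin{equation}\label{eq:slide}
E_k(w)=(c,j)\quad\text{if and only if}\quad E_k(S_k(w))=(c,j+1).
\end{equation}

\smallskip\noindent\emph{Inserting a vertex.}
By induction on $k$ we establish the following for every vertex $v\le k$:
\begin{equation}\tag{$I_k$}
E_k(v)=(c,j)\text{ for some $c$ and some $j$ with }N-k+1\le j\le N.
\end{equation}
For $k=1$ there are only the sinks. Let $k\ge2$ and assume $(I_{k-1})$. By downward
induction on $j=N,\dots,N-k+2$, we establish the following for all $v<k$ and all
$c,c',j'$.
\begin{quote}
$(J_j)$\quad If $E_{k-1}(v)=(c,j)$ and $E_{k-1}(f(k))=(c',j')$, then $E_k(v)$ is
$(c,j)$ or $(c,j-1)$. If moreover $j\ge j'$, then it is $(c,j)$.
\end{quote}
If $v$ is a sink, both $E_{k-1}(v)$ and $E_k(v)$ equal $(v,N)$. Otherwise inspect
$v'=S_{k-1}(v)$. By (iii) it is a vertex less than $k$, and by \eqref{eq:slide} we
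have $E_{k-1}(v')=(c,j+1)$. By $(I_{k-1})$ this forces $j<N$, so $(J_{j+1})$ is
available for~$v'$. There are two cases.
\begin{itemize}
\item Suppose $v'=f(k)$. Then $j'=j+1$, and $(J_{j+1})$ gives $E_k(v')=(c,j+1)$. By
\eqref{eq:round}, $S_k(v)=k$ and $S_k(k)=v'$. Two uses of \eqref{eq:slide} give
$E_k(v)=(c,j-1)$. This is allowed because $j<j'$.
\item Suppose $v'\ne f(k)$. Then $S_k(v)=v'$. By $(J_{j+1})$, the value $E_k(v')$ is
$(c,j+1)$ or $(c,j)$, and it is the former if $j\ge j'$. Apply \eqref{eq:slide}
once.
\end{itemize}
This inspects a bounded number of registers, so it is a local step.

Taking $v=f(k)$ in $(J_{j'})$ gives $E_k(f(k))=E_{k-1}(f(k))=(c',j')$. Since
$S_k(k)=f(k)$, equation \eqref{eq:slide} gives $E_k(k)=(c',j'-1)$. This establishes
$(I_k)$.

Let $\chi((c,j))=c$, and let $\chi$ be $0$ elsewhere on~$W$. We have also established
\[
\chi(E_k(v))=\chi(E_{k-1}(v))\ \text{ for } v<k,\qquad
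\chi(E_k(k))=\chi(E_k(f(k))).
\]
Induction on $\ell=k,\dots,N$ now gives $\chi(E_\ell(k))=\chi(E_\ell(f(k)))$. Let
$Y_k$ be the register given by Lemma~\ref{lem:readout} for $E_N(k)$ and~$\chi$. Then
$Y_k=(k,\chi(E_N(k)))$, and the required assertions follow by local steps.
\end{proof}

\subsection{$\Tree\eLNDT$ polynomially simulates $\eLDT$}\label{sec:forward}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first direction]
Let $\pi$ be an $\eLDT$ proof of a $\DT$ sequent $\Gamma\seq\Delta$. Form a
branching program whose vertices are two sinks and the subformulas of $\pi$ and of
its extension axioms.
\begin{itemize}
\item A literal $p$ tests $p$, and its successors are the sinks $0$ and $1$.
\item A formula $ApB$ tests $p$, and its successors are $A$ and $B$.
\item A variable $e_i$ tests an arbitrary literal, and both successors are $E_i$.
\end{itemize}
The program is acyclic, so we may number it as in Section~\ref{sec:eval} and apply
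Proposition~\ref{prop:eval}. Write $\val(A)=c$ for the equation $Y_A=(A,c)$. By
induction on $A$, using Lemma~\ref{lem:start}(a), establish for every vertex $A$
that is a $\DT$ formula that $\val(A)$ equals the register~$A$.

Associate with each line $\Pi\seq\Lambda$ of $\pi$ the state
\[
\{\val(A)=1:A\in\Pi\}\cup\{\val(B)=0:B\in\Lambda\}.
\]
We exclude these states in the order of the lines. For an initial sequent, the
state conflicts with Lemma~\ref{lem:start}(c), with $\val(p)\neq\val(\overline p)$,
or with $\val(e_i)=\val(E_i)$. For a structural inference, it contains the state
of the premise. For a cut on $A$, inspect~$Y_A$. For a decision inference on $ApB$,
inspect $p$, $Y_p$, $Y_A$ and $Y_B$. In these last two cases the answers either
violate an established assertion or complete the state of a premise. So
Lemma~\ref{lem:local} applies. That lemma does not bound the number of equations
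in the state, so the lengths of the lines of $\pi$ cause no difficulty.

In the state of the endsequent, replace the equations $\val(A)=c$ by $A=c$, one at
a time. Each new state is excluded by inspecting~$Y_A$. The last exclusion is
$\seq\overline\Gamma,\Delta$, where $\overline\Gamma$ lists the negations of the
members of~$\Gamma$. Cuts with $A,\overline A\seq$ give $\Gamma\seq\Delta$.

We have constructed polynomially many one-sided sequents, followed by
$\Gamma\seq\Delta$. Each has a short tree-like derivation from earlier ones. Apply
Lemma~\ref{lem:reuse}.
\end{proof}

\subsection{$\eLDT$ polynomially simulates $\Tree\eLNDT$}\label{sec:back}

Let $\pi$ be a $\Tree\eLNDT$ proof of a $\DT$ sequent $\Gamma\seq\Delta$. Call a
formula \emph{visible} if it is a $\DT$ formula, and \emph{hidden} otherwise. A
hidden formula has \emph{children}, some of which carry a \emph{guard}. The
children of $ApB$ are $A$, with guard $\overline p$, and $B$, with guard~$p$. The
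children of $A\lor B$ are $A$ and $B$, and the child of $e_i$ is $E_i$. These have
no guard, which we treat as an always true guard and omit from sequents.

We first turn $\pi$ into a decision tree $T$ whose queries are formulas. No formula
is queried twice on a branch; an earlier answer is reused. The tree begins by
querying the members of $\Gamma$ and $\Delta$, and stops if an answer makes
$\Gamma\seq\Delta$ true. Otherwise it moves upwards through $\pi$, keeping the
current sequent false under the answers.

At a structural inference it passes to the premise. At a cut it queries the cut
formula. At a decision inference on $ApB$ it queries $p$ and then the selected
formula $A$ or~$B$. At an inference on $A\lor B$ it queries $A$ and, if the answer
is $0$, also~$B$. In these last two cases the answers falsify either a defining
sequent, and the tree stops, or a premise. The tree also stops at initial
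sequents. Each premise is entered in at most one way. Since $\pi$ is tree-like,
$T$ has $O(|\pi|)$ nodes.

According to the reason for stopping, each leaf is of one of four kinds.
\begin{itemize}
\item An \emph{exit} leaf has answer $0$ for a member of $\Gamma$, or $1$ for a
member of~$\Delta$.
\item A \emph{false} leaf has unsatisfiable answers for at most three visible
formulas.
\item A \emph{down} leaf has answer $1$ for a hidden formula $H$, has an answer for
its decision literal if there is one, and has answer $0$ for every child whose
guard is true under the answers. This leaf \emph{blames}~$H$.
\item An \emph{up} leaf has answer $0$ for a hidden formula $K$, and answer $1$ for
a child $H$ of $K$ whose guard is true under the answers. This leaf
\emph{blames} $H$ if $H$ is hidden.
\end{itemize}
A leaf that blames nothing is \emph{terminal}. The important feature is that a leaf
blames at most one formula.

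Define a walk on $T$. At a visible query, move according to the true value of the
formula. At a hidden query, move to the $1$-child. At a leaf blaming $H$, jump to
the $0$-child of the ancestor that queries~$H$. At a terminal leaf, stop. Order the
nodes in preorder, with each $1$-subtree before its sibling. Then every move goes
to a later node.

The walk is a deterministic branching program. For a $\DT$ formula $C$, let
$C[f,t]$ be obtained by replacing each leaf $q$ with $f\,q\,t$. Induction on $C$
gives short $\eLDT$ proofs that $C[f,t]$ is equivalent to $f$ under $C^0$ and to
$t$ under~$C^1$. For nodes $u,w$, introduce an extension variable $r_{u,w}$. Define
$r_{u,u}\liff1$, and for $u\ne w$ define
\[
r_{u,w}\liff
\begin{cases}
0 & \text{if $u$ is terminal},\\
C[r_{u_0,w},r_{u_1,w}] & \text{if $u$ queries a visible $C$ and has children $u_0,u_1$},\\
r_{u',w} & \text{otherwise, where $u'$ is the next node of the walk}.
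\end{cases}
\]
These axioms are ordered by decreasing~$u$. Put $V_w=r_{\mathrm{root},w}$; it says
that the walk visits~$w$. Let $P(w)$ be the set of nodes with a possible move
to~$w$. All proofs in the rest of this section are dag-like $\eLDT$ proofs.

\begin{claim}\label{clm:walk}
The following have short proofs.
\begin{enumerate}
\item[(a)] $\seq\{V_t:t\text{ terminal}\}$.
\item[(b)] $V_w\seq\{V_v:v\in P(w)\}$, if $w$ is not the root.
\item[(c)] $V_w\seq C^b$, if $w$ is the $b$-child of a visible query~$C$.
\end{enumerate}
\end{claim}

\begin{proof}
We prove the versions with $r_{u,\cdot}$ in place of $V$ by downward induction
on~$u$, assuming $w\ne u$ in (b) and (c). For terminal $u$ they follow from the
axioms. Otherwise, cut on the query at $u$ if it is visible. In each case the next
node $u'$ is determined, and $r_{u,z}$ is equivalent to $r_{u',z}$ for all $z\ne u$.

Part (a) follows from the induction hypothesis. In (b), if $u\in P(w)$ then the
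succedent contains the true formula $r_{u,u}$. If not, then $u'\ne w$ and the
induction hypothesis applies. In (c), the induction hypothesis applies unless
$u'=w$. In that case $u$ is the parent of $w$, and $C^b$ is the case assumption.
\end{proof}

\begin{claim}\label{clm:anc}
If $a$ is an ancestor of $w$, then $V_w\seq V_a$ has a short proof. If the branch
to $w$ gives answer $b$ to a visible formula $C$, then $V_w\seq C^b$ has a short
proof.
\end{claim}

\begin{proof}
Use induction on $w$. Every $v\in P(w)$ precedes $w$, and is either the parent of
$w$ or a leaf below that parent. So $a$ is $v$ or an ancestor of $v$, and we have
$V_v\seq V_a$. Cut with Claim~\ref{clm:walk}(b). The second statement follows from
the first and Claim~\ref{clm:walk}(c).
\end{proof}

A \emph{mark} of a hidden formula $H$ is the $0$-child of a node that queries~$H$.
Define the cedent
\[
Z(G,w)=
\begin{cases}
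\{V_v: v\text{ is a mark of $G$ and }v<w\} & \text{if $G$ is hidden},\\
\{\overline G\} & \text{if $G$ is visible}.
\end{cases}
\]
The next claim says that the walk gives a formula the answer $0$ only after it has
dealt with all children whose guards are true.

\begin{claim}\label{clm:mark}
If $w$ is a mark of $H$, and $G$ is a child of $H$ with guard $g$, then
$V_w,g\seq Z(G,w)$ has a short proof.
\end{claim}

\begin{proof}
Use induction on $w$. The members of $P(w)$ are leaves $\ell<w$ that blame~$H$. By
Claim~\ref{clm:walk}(b), it suffices to prove $V_\ell,g\seq Z(G,w)$ for each of them.

Suppose $\ell$ is a down leaf. If its answers make $g$ false, then
Claim~\ref{clm:anc} gives $V_\ell,g\seq$. Otherwise it has answer $0$ for~$G$. If $G$
is visible, Claim~\ref{clm:anc} gives $V_\ell\seq\overline G$. If $G$ is hidden, the
branch to $\ell$ contains a mark $v$ of $G$. Then $v\le\ell<w$, and we have
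$V_\ell\seq V_v$.

Suppose $\ell$ is an up leaf. Then $H$ is a child, with some guard $h$, of a hidden
formula $K$ with answer~$0$. The branch to $\ell$ contains a mark $v\le\ell$ of~$K$.
Claim~\ref{clm:anc} gives $V_\ell\seq V_v$ and, if there is a guard, $V_\ell\seq h$.
The induction hypothesis at $v$ therefore gives $V_\ell\seq Z(H,v)$. For every mark
$v'<v$ of $H$, the induction hypothesis at $v'$ gives $V_{v'},g\seq Z(G,v')$. Since
$Z(G,v')\subseteq Z(G,w)$, cuts on the formulas $V_{v'}$ finish the step.

There are polynomially many sequents in the induction, and each has a short
derivation from earlier ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second direction]
By Claim~\ref{clm:walk}(a), it suffices to prove $V_t,\Gamma\seq\Delta$ for every
terminal leaf~$t$. For an exit leaf this follows from Claim~\ref{clm:anc}. For a
false leaf, that claim and Proposition~\ref{prop:basic}(b) give $V_t\seq$.

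The remaining case is an up leaf at which a visible formula $H$, with guard $h$,
is a child of a hidden formula~$K$. Let $v$ be the mark of $K$ on the branch
to~$t$. By Claim~\ref{clm:anc}, $V_t$ implies each of $V_v$, $h$ and~$H$. By
Claim~\ref{clm:mark}, we have $V_v,h\seq\overline H$. Hence $V_t\seq$ again. The
whole construction takes polynomial time.
\end{proof}

\begin{corollary}\label{cor:iff}
Over $\DT$ sequents, $\Tree\eLNDT$ polynomially simulates $\eLNDT$ if and only if
$\eLDT$ polynomially simulates $\eLNDT$.\qed
\end{corollary}

\section{Conclusions}

The tree-like branching program systems are now placed in the chain
\[
\LK\ \le\ \Tree\eLDT\ \le\ \eLDT\ \equiv\ \Tree\eLNDT\ \le\ \eLNDT,
\]
where $P\le Q$ means that $Q$ polynomially simulates~$P$. In particular,
$\Tree\eLNDT$ is a system for log-space reasoning, although its lines express NL
properties. By Theorem~\ref{thm:LK}, a superpolynomial size separation of either
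tree-like system from its dag-like version would give superpolynomial lower bounds
for Frege systems. By Corollary~\ref{cor:qp}, any such separation is at most
quasipolynomial.

The exact position of the deterministic tree-like system remains open. In
Section~\ref{sec:forward}, disjunction enters only through Lemma~\ref{lem:reuse},
where it joins the formulas of an exclusion. We do not know how to avoid it there.
Nor do we know how to replace the walk of Section~\ref{sec:back} by
polynomial-size Boolean formulas when the given proof is deterministic.

\begin{question}
Is $\Tree\eLDT$ polynomially equivalent to $\LK$, or to $\eLDT$?
\end{question}

\end{document}
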